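\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\RR}{\mathbb R}\newcommand{\BB}{\mathfrak B}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\title{Charged black rings beyond the Kaluza-Klein coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balanced, electrically charged black rings of five-dimensional Einstein-Maxwell-dilaton theory are known in closed form only at the Kaluza-Klein coupling $a^2=8/3$, where inverse scattering applies. We prove that they exist at other couplings. Singly spinning rings with arbitrary rod lengths and electric charge exist for all $a^2<14/3$, which includes pure Einstein-Maxwell theory. The general five-parameter ring, with arbitrary electric charge, dipole charge and $S^2$ angular momentum, exists for $2/3<a^2<11/3$. For small electric and dipole charges it exists at every coupling. The solutions are smooth, asymptotically flat and free of conical singularities. The construction uses convexity estimates and degree theory in place of integrability.
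\end{abstract}

\tableofcontents

\section{Introduction}

The black ring of Emparan and Reall~\cite{ER} showed that a stationary horizon in five dimensions can have topology $S^1\times S^2$. Such an object is in equilibrium only if its rotation compensates its tension and self-attraction. Otherwise a conical singularity spans the ring. Whether balance can be achieved has usually been decided by writing the metric down, so our knowledge of black rings has followed the reach of solution-generating techniques.

In vacuum these techniques produced the doubly spinning ring~\cite{PS}. They also apply to Einstein-Maxwell-dilaton (EMd) theory,
\be
S=\frac1{16\pi}\int d^5x\sqrt{-g}\Big(R-\frac12\partial_\mu\Phi\,\partial^\mu\Phi-\frac14e^{-a\Phi}F_{\mu\nu}F^{\mu\nu}\Big),\label{action}
\ee
at the Kaluza-Klein (KK) coupling $a^2=8/3$. There the singly spinning electric ring was found by Kunduri and Lucietti~\cite{KL}, and was derived from inverse scattering by Rocha, Rodriguez, Varela and Virmani~\cite{RRVV}. The work of Refs.~\cite{dipoleISM} led to the five-parameter ring of Feldman and Pomeransky~\cite{FP}, which carries mass, two angular momenta $J_\psi$ and $J_\phi$, an electric charge $Q_e$ and a dipole charge $Q_m$. There are analogous solutions in supergravity~\cite{sugra}, where a Chern-Simons term makes the equations integrable.

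Much less is known for other values of $a$, a gap pointed out in~\cite{RRVV,Grunau}. The exact solutions include the singly spinning dipole ring~\cite{Emparan}, which has $Q_e=0$, and static electric rings~\cite{IU,KL}, which are never balanced. Balanced electric rings have been obtained to first order in the charge~\cite{OP}, in the thin ring approximation~\cite{CEV}, and numerically for $a=0$~\cite{KKS}. We are not aware of a proof that they exist.

An alternative to explicit solutions is Weinstein's theory of singular harmonic maps~\cite{Weinstein}, applied to five-dimensional vacuum gravity in~\cite{KWY} and to minimal supergravity in~\cite{AKK}. Two obstacles prevent its direct use here. It requires a target space of non-positive curvature, and Yazadjiev~\cite{Yaz} found that the curvature operator of the full EMd target is non-positive only at the KK coupling. It also leaves open whether the conical singularities can be removed.

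In this paper we deal with both obstacles. By a \emph{regular black ring} we mean a stationary solution of~\eqref{action} with $U(1)^2$ symmetry which is smooth on and outside a non-degenerate $S^1\times S^2$ horizon, has no closed causal curves in the exterior, and is asymptotically flat. The falloff we establish is $O(r^{-7/4})$ for $g_{\mu\nu}-\eta_{\mu\nu}$, $A_\mu$ and $\Phi$, with one more power for each derivative.

\begin{theorem}
Fix rod endpoints $a_1<a_2<a_3$. In each of the following cases there is a $J_\psi>0$ and a regular black ring with these endpoints and with charges $(J_\psi,J_\phi,Q_e,Q_m)$:
\begin{enumerate}
\item[(i)] $a^2<14/3$, $J_\phi=Q_m=0$, and $Q_e$ is arbitrary;
\item[(ii)] $2/3<a^2<11/3$, and $J_\phi$, $Q_e$, $Q_m$ are arbitrary;
\item[(iii)] $a$ and $J_0$ are arbitrary, $|J_\phi|\le J_0$, and $|Q_e|$, $|Q_m|$ are smaller than a positive number depending on $a$, $J_0$ and the $a_i$.
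\end{enumerate}
\end{theorem}

Case (i) extends the family of~\cite{KL,RRVV}, and case (ii) that of~\cite{FP}, with no assumption that the charges are small or the ring is thin. By rescaling, (iii) implies that for every $a$ any prescribed $(J_\phi,Q_e,Q_m)$ is carried by a sufficiently large ring.

Section~\ref{sec:theory} writes the field equations as a deformation of the KK sigma model. Section~\ref{sec:rods} encodes the rod structure in a fixed point problem, and Section~\ref{sec:estimates} bounds its solutions. In Section~\ref{sec:construction} we build the spacetime, balance it and compute its charges. Section~\ref{sec:discussion} describes what remains open.

\section{Einstein-Maxwell-dilaton theory with three Killing vectors}
\label{sec:theory}

\subsection{Reduced field equations}

We take all fields to depend only on the Weyl coordinates $(\rho,z)$ and write
\begin{align}
ds^2&=-N\,dt^2+W(e^\phi+y\,e^\psi)^2+X(e^\psi)^2+e^{2\nu}(d\rho^2+dz^2),\qquad NWX=\rho^2,\label{metric}\\
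A&=v_\phi\, e^\phi+v_\psi\, e^\psi-\omega_2\,dt,\qquad e^\phi=d\phi-\omega_3\,dt,\qquad e^\psi=d\psi-\omega_4\,dt.\nonumber
\end{align}
Both angles have period $2\pi$. The functions $\omega_2,\omega_3,\omega_4$ are dual to an electric potential $u$ and twist potentials $\chi_\phi,\chi_\psi$. Define
\be
n=\begin{pmatrix}1&u&\chi_\phi&\chi_\psi\\0&1&v_\phi&v_\psi\\0&0&1&y\\0&0&0&1\end{pmatrix},\qquad\theta=dn\,n^{-1},
\ee
and the weights
\be
e^{h_1-h_2}=\frac{e^{a\Phi}}{WX},\qquad e^{h_2-h_3}=\frac{e^{-a\Phi}}W,\qquad e^{h_3-h_4}=\frac WX.\label{weights}
\ee
We regard $(\rho,z)$ as cylindrical coordinates on flat $\RR^3$, with azimuth $\vartheta$ and Laplacian $\Delta$.

We use the standard reduction of Ref.~\cite{Yaz}, Eqs.~(18)--(25), which in our normalization reads as follows. The field equations hold for $\rho>0$ if $(W,X,\Phi,n)$ is an axisymmetric harmonic map into the metric
\be
\gamma=\tfrac12\big[(d\log W)^2+(d\log X)^2+(d\log WX)^2\big]+d\Phi^2+\sum_{i<j}e^{h_i-h_j}\theta_{ij}^2,\label{target}
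\ee
and the remaining functions are given by the quadratures
\begin{gather}
\sum_{j\ge i}n_{ij}\,d\omega_j=\rho\,e^{h_1-h_i}\star\theta_{1i},\qquad i=2,3,4,\label{omega}\\
\partial_\rho\Gamma=\frac\rho2(\gamma_{\rho\rho}-\gamma_{zz}),\qquad\partial_z\Gamma=\rho\,\gamma_{\rho z},\qquad\Gamma\equiv2\nu+\log WX.\label{Gamma}
\end{gather}
Here $\star d\rho=dz$, $\star dz=-d\rho$, and $\gamma$ is pulled back by the map. The harmonic map equations make the quadratures integrable. They also imply
\be
(\partial_\rho^2+\partial_z^2)\Gamma=-\tfrac12(\gamma_{\rho\rho}+\gamma_{zz}).\label{Gamma2}
\ee

\subsection{Matrix form}

At the KK coupling, \eqref{target} is the symmetric space of Maison~\cite{Maison}. We keep the same matrices for every $a$. For $h=\diag(h_1,\dots,h_4)$ put
\be
V=e^{h/2}n,\qquad P=V^TV,\qquad\Theta=e^{h/2}\theta e^{-h/2},\qquad E_{ij}=|\Theta_{ij}|^2,\qquad E=\sum_{i<j}E_{ij}.
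\ee
The positive definite matrices, with the metric $\frac12\tr(P^{-1}dP)^2=\frac12\sum dh_i^2+\sum\Theta_{ij}^2$, form a complete, simply connected space of non-positive curvature. We call its distance $d$. The tension of a map $P$ is the symmetric matrix $\tau=V\dv(P^{-1}\nabla P)V^{-1}$, with entries
\begin{align}
\tau_{ii}&=\Delta h_i+\sum_{l<i}E_{li}-\sum_{l>i}E_{il},\label{tension}\\
\tau_{ij}&=\dv\Theta_{ij}+\tfrac12\nabla(h_i-h_j)\cdot\Theta_{ij}+\sum_{l<i}\Theta_{li}\cdot\Theta_{lj}-\sum_{l>j}\Theta_{il}\cdot\Theta_{jl},\qquad i<j.\nonumber
\end{align}
With $e_{ij}$ the elementary matrices, the system we solve is
\be
\tau=-\kappa Z\,e_{22},\qquad Z=E_{23}+E_{24}-E_{12},\qquad\kappa=\frac43-\frac{a^2}2.\label{system}
\ee
The coupling thus appears in a single entry, and $\kappa=0$ is the KK theory.

To recover the fields, let $\zeta=-(h_1+h_3+h_4)$. Then \eqref{system} gives $\Delta\zeta=Z$ and $\Delta h_2=(1-\kappa)Z$. In our solutions $\zeta$ and $h_2$ will be bounded and vanish at infinity, so $h_2=(1-\kappa)\zeta$. Set
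\be
W=e^{h_3+\zeta/3},\qquad X=e^{h_4+\zeta/3},\qquad\Phi=-\tfrac a2\zeta.\label{fields}
\ee
Then \eqref{weights} holds, and
\[
\Delta\log W=E_{34}-E_{13}-E_{23}+\tfrac13Z,\qquad\Delta\log X=-E_{14}-E_{24}-E_{34}+\tfrac13Z,\qquad\Delta\Phi=-\tfrac a2Z.
\]
Together with $\tau_{ij}=0$ for $i<j$, these are the Euler-Lagrange equations of~\eqref{target}.

We call the set of configurations with $\chi_\phi=v_\phi=y=0$ the \emph{electric sector}. It is the fixed set of conjugation by $\diag(1,1,-1,1)$, which is a symmetry of~\eqref{system}.

\section{Rod structure and the boundary value problem}
\label{sec:rods}

\subsection{The seed}

The rod structure~\cite{rods} of a ring consists of an outer $\phi$-rod $(-\infty,a_1]$, the horizon $[a_1,a_2]$, an inner $\phi$-rod $[a_2,a_3]$ and a $\psi$-rod $[a_3,\infty)$. We write $d_{ij}=a_i-a_j$. The axis point $o$ at $z=a_3$ is the centre of the ring. The static neutral ring has
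\be
W_0=\frac{\rho^2\mu_2}{\mu_1\mu_3},\qquad X_0=\mu_3,\qquad\mu_i=\sqrt{\rho^2+(z-a_i)^2}-(z-a_i).
\ee
Our seed $P^\circ$ is given by $h^\circ=\diag(-\log W_0X_0,\,0,\,\log W_0,\,\log X_0)$, which is harmonic for $\rho>0$, and
\be
n^\circ=1+\eta_1\Big(\frac{Q_e}2e_{12}+\frac{4J_\phi}\pi e_{13}+\frac{4J_\psi}\pi e_{14}\Big)-\eta_2\,Q_m\,e_{23}.\label{seed}
\ee
Here $\eta_1,\eta_2$ are smooth axisymmetric functions on $\RR^3$, equal to $0$ near the outer rod and to $1$ near the inner rod. The function $\eta_2$ has compact support. The function $\eta_1$ also equals $1$ near the $\psi$-rod, and far away it depends only on the polar angle. The seed is not a solution. Its role is to fix the rods and the charges.

Near an interior point of a rod, $h^\circ_i-2m_i\log\rho$ is smooth. Here $m=(-1,0,1,0)$ on the $\phi$-rods, $m=(-1,0,0,1)$ on the $\psi$-rod and $m=0$ on the horizon. The exponents $k_{ij}=m_j-m_i$ are
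\be
\begin{array}{c|cccccc}
ij&12&13&14&23&24&34\\\hline
\phi\text{-rods}&1&2&1&1&0&-1\\
\psi\text{-rod}&1&1&2&0&1&1
\end{array}\label{table}
\ee

We look for solutions of the form
\be
V=e^{f/2}(1+s)V^\circ,\qquad U=(f,s),
\ee
with $f=h-h^\circ$ diagonal and $s$ strictly upper triangular. The distance $d(P,P^\circ)$ is a proper function of $U$ alone, comparable to $|U|$ on bounded sets. One finds
\be
\Theta=e^{f/2}\big(\cD s+(1+s)\Theta^\circ\big)(1+s)^{-1}e^{-f/2},\qquad(\cD s)_{ij}=\nabla s_{ij}-\tfrac12s_{ij}\nabla(h_i^\circ-h_j^\circ).\label{Theta}
\ee
Solving \eqref{system} for the second derivatives gives
\be
LU=\cN(U),\qquad Lf=\Delta f,\qquad Ls_{ij}=\big(\Delta-\tfrac14|\nabla(h_i^\circ-h_j^\circ)|^2\big)s_{ij}.\label{LU}
\ee

\subsection{Removing the axis singularity}

The coefficients of~\eqref{LU} are singular on the axis. We remove the singularity by restoring phases, as in the relation between stationary axisymmetric gravity and self-dual gauge fields~\cite{Witten}. We use three kinds of balls, which we call charts.

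In a ball away from the axis nothing is needed. In a ball centred in the interior of a rod, put $w=\rho e^{i\vartheta}$ and define the \emph{lift} of $U$ by replacing $s_{ij}$ with $e^{ik_{ij}\vartheta}s_{ij}$. The $\rho$ and $z$ components of $\Theta_{ij}$ are lifted with phases $e^{i(k_{ij}-1)\vartheta}$ and $e^{ik_{ij}\vartheta}$. Since $k_{ij}=k_{il}+k_{lj}$, lifting respects matrix products, and it turns transposition into Hermitian conjugation. The identities
\be
2\partial_w(e^{ik\vartheta}s)=e^{i(k-1)\vartheta}\Big(\partial_\rho+\frac k\rho\Big)s,\qquad2\partial_{\bar w}(e^{ik\vartheta}s)=e^{i(k+1)\vartheta}\Big(\partial_\rho-\frac k\rho\Big)s
\ee
show that, up to smooth terms of order zero, $\cD$ lifts to $D=(2\partial_w,\partial_z)$ and $\dv+\frac12\nabla(h^\circ_i-h^\circ_j)\cdot$ lifts to $\bar D\cdot$. Note that $\bar D\cdot D=\Delta$.

In a ball centred at an endpoint $a_i$, put $\rho=r_1r_2$ and $z-a_i=\frac12(r_2^2-r_1^2)$, so that $\mu_i=r_1^2$. Then $(r_1^2+r_2^2)\Delta$ is the Laplacian of $\mathbb C^2$, with coordinates $w_l=r_le^{i\vartheta_l}$, acting on functions of $r_1,r_2$. We lift as above in each $w_l$, with the exponents of the rod $r_l=0$, and take $D=(2\partial_{w_1},2\partial_{w_2})$.

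Choose a locally finite family of charts whose concentric halves cover $\RR^3$. Let $R$ be one plus the distance to $o$. Far away we take the radii comparable to $R$, and keep charts of the first kind at a comparable distance from the axis. Each chart is rescaled to unit size. The lift of $\Theta^\circ$ is then smooth and $O(R^{-1})$ with all its derivatives. Indeed, $d\eta_1$ vanishes near the $\phi$- and $\psi$-rods, while $d\eta_2$ meets the axis only where $k_{23}=0$.

In every chart, $L$ is therefore the flat Laplacian plus a uniformly smooth potential, and $\cN$ is a smooth function of the position, $U$ and $\nabla U$. For bounded $U$,
\be
|\cN(U)|\le C\big(|\nabla U|^2+|U|^2+R^{-1}\big).\label{growth}
\ee
The last term is absent when all four charges vanish.

\subsection{The fixed point equation}

Let $\BB$ be the Banach space of axisymmetric $U$ with $C^1$ lifts and finite norm
\be
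\|U\|=\sup_{\rm charts}R^{7/8}\|U\|_{C^1}.
\ee
We will repeatedly use that the axis has codimension two. It is thus removable for bounded solutions of Poisson's equation, and can be ignored in the maximum principle for bounded subharmonic functions.

Suppose that a source $g$ is $O(R^{-1})$ in the rescaled charts. On $\RR^3$ this means that $g$ is $O(R^{-3})$ at infinity, has at most an inverse-distance singularity at the endpoints, and is bounded elsewhere. Solve $LU=g$ with zero boundary values on an exhaustion of $\{\rho>0\}$. By the sign of the potential in~\eqref{LU}, $|U|$ is at most the Newtonian potential of $|g|$, which is $O(R^{-15/16})$. A subsequence converges to a bounded decaying solution, which is unique by the maximum principle. Interior $W^{2,p}$ estimates bound its $C^{1,1/2}$ norm in each chart by $CR^{-15/16}$.

It follows that $T=L^{-1}\cN$ is a smooth compact map of $\BB$, depending smoothly on the charges. By a \emph{solution} we mean a fixed point of $T$. Elliptic regularity shows that the lifts of a solution are smooth, with all derivatives $O(R^{-7/8})$ in the rescaled charts.

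\section{A priori estimates}
\label{sec:estimates}

\subsection{Convex functions}

Let $\cF$ be a convex function on a Riemannian manifold, and let $\varphi$ be a smooth map with tension $\tau$. Then $\Delta(\cF\circ\varphi)\ge-\cF'(\varphi;-\tau)$ weakly, where $\cF'$ is the one-sided directional derivative. This follows by touching $\cF$ from below with a function that is affine in normal coordinates. Applied to the distance of a complete, simply connected space of non-positive curvature, it gives the familiar inequality~\cite{SY,Weinstein}
\be
\Delta\,d(P,\tilde P)\ge-|\tau|-|\tilde\tau|.\label{dist}
\ee

We need a sharper variant, related to the Mazur identity~\cite{Mazur} and to the trace inequalities for Hermitian metrics in~\cite{Donaldson}. Let
\be
\cF_p(P,\tilde P)=2\log\big\|\wedge^p(V\tilde V^{-1})\big\|
\ee
be the logarithm of the product of the $p$ largest eigenvalues of $\tilde P^{-1}P$. Along a pair of geodesics it has the form $2\log\|e^{\lambda Y}Se^{-\lambda\tilde Y}\|$ with $Y,\tilde Y$ symmetric. This is convex in $\lambda$ by the three-lines theorem. Submultiplicativity of the norm bounds the directional derivative and gives
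\be
\Delta\cF_p\ge(\text{sum of the $p$ smallest eigenvalues of }\tau)-C|\tilde\tau|.\label{Fp}
\ee
The norm of a matrix dominates its diagonal entries, and $V\tilde V^{-1}$ is triangular. Hence
\be
\cF_p\ge\sum_{i\in I}(h_i-\tilde h_i)\qquad\text{for every index set with }|I|=p.\label{Flower}
\ee

We also need a deformed geometry on $3\times3$ positive matrices modulo scale. With $\sigma=h_1-h_3$ and $\delta=2h_2-h_1-h_3$, put
\be
\gamma_b=\frac{d\sigma^2}4+\frac{d\delta^2}{4b}+\Theta_{12}^2+\Theta_{13}^2+\Theta_{23}^2,\qquad b=3-2\kappa=a^2+\frac13.
\ee
The orthonormal components of the tension in this metric are
\be
\tfrac12(\Delta\sigma-E_{12}-E_{23}-2E_{13}),\qquad\frac{\Delta\delta-b(E_{23}-E_{12})}{2\sqrt b},\qquad\tau_{12},\quad\tau_{13},\quad\tau_{23},\label{taub}
\ee
with $\tau_{ij}$ given by the $3\times3$ version of~\eqref{tension}.

For $\kappa\ge0$ the curvature of $\gamma_b$ is non-positive. This is due to Yazadjiev~\cite{Yaz}, and can be seen as follows. For $b\le3$, $\gamma_b$ is the metric of the graph of a multiple of $\delta$ over the symmetric space $\gamma_3$. By~\eqref{tension} the Hessian of $\delta$ is $3(\Theta_{23}^2-\Theta_{12}^2)$. A difference of two squares has non-positive determinant on every plane, so the Gauss equation gives the claim. Thus \eqref{dist} holds for the distance $d_b$ of $\gamma_b$.

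\subsection{A comparison principle}

Let $\Omega$ be a ball or all of $\RR^3$. Given a solution, let $\cE_{ij}\ge0$ solve $-\Delta\cE_{ij}=E_{ij}$ in $\Omega$ and vanish on the boundary, or at infinity. Put
\be
\cA=\cE_{23}+\cE_{24},\qquad\cB=\cE_{12},\qquad\cC=\cE_{13}+\cE_{14},\qquad\cS=\cA+\cB+\cC+\cE_{34}.
\ee
Let $\tilde h-h^\circ$ be the harmonic function with the same boundary values as $f$. For $\Omega=\RR^3$ this means $\tilde h=h^\circ$. The diagonal part of~\eqref{system} says that
\be
h-\tilde h=\diag\big(-\cB-\cC,\ \ (1-\kappa)(\cB-\cA),\ \ \cE_{13}+\cE_{23}-\cE_{34},\ \ \cE_{14}+\cE_{24}+\cE_{34}\big).\label{potentials}
\ee
For the rest of this section we assume:
\begin{center}
(H)\quad either $|\kappa|<1$, or $\kappa\ge0$ and all maps lie in the electric sector.
\end{center}

\begin{lemma}\label{comparison}
Let $P$ be a solution, and let $\tilde P$ be a map with diagonal part $\tilde h$ and with $d(P,\tilde P)$ bounded. Let $H\ge0$ satisfy $-\Delta H\ge|\tilde\tau|+|\tilde\Theta|^2$ in $\Omega$. Suppose that $d(P,\tilde P)\le H$ on $\partial\Omega$, or that $d(P,\tilde P)\to0$ at infinity if $\Omega=\RR^3$. Then $\cS+d(P,\tilde P)\le CH$ in $\Omega$, with $C$ depending only on $\kappa$.
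\end{lemma}

\begin{proof}
Put $\cT=\kappa\cA$ if $\kappa\ge0$, and $\cT=|\kappa|\cB$ if $\kappa<0$. The eigenvalues of $\tau$ are $0,0,0$ and $-\kappa Z$, and $\min(0,-\kappa Z)\ge\Delta\cT$. So \eqref{Fp}, \eqref{Flower} and the maximum principle give
\be
\sum_{i\in I}(h_i-\tilde h_i)\le\cF_{|I|}\le\cT+CH.\label{key}
\ee
By~\eqref{potentials}, the choices $I=\{3,4\}$ and $I=\{2,3,4\}$ read
\[
\cA+\cC\le\cT+CH,\qquad\kappa\cA+(1-\kappa)\cB+\cC\le\cT+CH.
\]
For either sign of $\kappa$ their sum is
\be
(1-|\kappa|)(\cA+\cB)+2\,\cC\le CH.
\ee
If $|\kappa|<1$ this bounds $\cA+\cB+\cC$.

In the other case of (H), the block of $P$ with indices $(1,2,4)$ is harmonic for $\gamma_b$, by~\eqref{taub}. The same block of $\tilde P$ has tension at most $C(|\tilde\tau|+|\tilde\Theta|^2)$. So their distance satisfies $d_b\le CH$, and $\cA+\cB+2\,\cC=\tilde\sigma-\sigma\le2d_b$.

In both cases $\cT\le CH$. Now \eqref{key} with $I=\{4\}$ bounds $\cE_{34}$, and then \eqref{key} bounds every $|\cF_p|$ by $CH$. The logarithms of the eigenvalues of $\tilde P^{-1}P$ are the differences $\cF_p-\cF_{p-1}$, with $\cF_0=0$, so $d\le CH$.
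\end{proof}

\subsection{Compactness}

\begin{lemma}\label{compact}
The solutions whose four charges lie in a bounded set form a bounded subset of $\BB$. If all four charges vanish, the only solution is $U=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{comparison} with $\tilde P=P^\circ$, and with $H$ the Newtonian potential of $|\tau^\circ|+|\Theta^\circ|^2$. This gives
\be
|U|+\cS\le CR^{-15/16},\label{sup}
\ee
with $C=0$ when the charges vanish.

\emph{Equicontinuity.} We select a scale of small energy, as is standard for harmonic maps~\cite{GH}. Let $U_l$ be solutions and let $x_l\to x$. It suffices to show that $U_l(x_l)-U_l(x)\to0$ along a subsequence. Work in a chart of dimension $q\in\{3,4\}$ with origin at $x$. The bound on $\cS(x)$ says that $\sum\epsilon^{2-q}\int_{B_\epsilon}E\le C$, where the sum is over dyadic radii and $E$ is measured in the chart. Hence there are radii $\epsilon_l$ between $|x_l|^{1/2}$ and $|x_l|^{1/4}$ with
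\[
\epsilon_l^{2-q}\int_{B_{4\epsilon_l}}E\to0.
\]

Consider $S=e^{h^\circ/2}\,n\,n^\circ(x)^{-1}e^{-h^\circ/2}$. It is $1+s$ times a matrix with uniformly smooth lift, so it is bounded. It satisfies $\cD S=e^{-f/2}\Theta e^{f/2}S$. After rescaling by $\epsilon_l$, the lifts therefore obey $\|DS_l\|_{L^2(B_4)}\to0$. For a cutoff $\eta$ we have $\int|\nabla(\eta S_l)|^2=\int|D(\eta S_l)|^2$, so $S_l$ is bounded in $H^1(B_2)$. A subsequence converges weakly in $H^1(B_2)$, and strongly in $L^2(\partial B_1)$, to a bounded $S_\infty$ with $DS_\infty=0$.

The unlifted entries of $S_\infty$ are constants times $\rho^{-k_{ij}}$. At an endpoint they are constants times the corresponding powers of $r_1$ and $r_2$, and off the axis they are constants. Negative powers are excluded by boundedness. So there are constant unipotent matrices $\tilde n_l$ whose matrices $\tilde S_l$, after rescaling, converge uniformly to $S_\infty$.

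Let $\Omega_l\subset\RR^3$ be the ball corresponding to $B_{\epsilon_l}$, and build $\tilde P_l$ from $\tilde h_l$ and $\tilde n_l$. It has $\tilde\Theta=0$ and $\tilde\tau=0$. On $\partial\Omega_l$ we have $d(P_l,\tilde P_l)\le C|S_l-\tilde S_l|$, whose mean tends to zero. Apply Lemma~\ref{comparison} with $H$ the Poisson integral of these boundary values. It gives $d(P_l,\tilde P_l)\to0$ uniformly on $B_{\epsilon_l/2}$. On the rescaled half ball the $\tilde S_l$ are equicontinuous, and so are the bounded harmonic functions $\tilde h_l-h^\circ$. Since $|x_l|/\epsilon_l\to0$, the claim follows.

\emph{Gradient bound.} Entries with $k_{ij}\ne0$ vanish on the corresponding rod, so the lifts are equicontinuous too. By~\eqref{sup} they have a common modulus of continuity in all rescaled charts. Let $\Lambda$ be the supremum of $|\nabla U|$ over the charts. The gradient estimate for Poisson's equation on balls of radius $\epsilon/\Lambda$, together with~\eqref{growth}, gives for $\Lambda\ge1$
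\[
\Lambda\le C+C\Lambda\Big(\epsilon+\epsilon^{-1}\sup\operatorname*{osc}_{B_{\epsilon/\Lambda}}U\Big).
\]
Fix $\epsilon$ with $C\epsilon<\frac14$. The oscillation tends to zero uniformly as $\Lambda\to\infty$, so $\Lambda$ is bounded. Now $|\Delta U|\le C(|\nabla U|+|U|+R^{-1})$ in each chart. Interior estimates and~\eqref{sup} then bound $\|U\|$.
\end{proof}

\section{Construction of charged black rings}
\label{sec:construction}

\subsection{Five-dimensional form of the solution}

\begin{lemma}\label{spacetime}
For any $a$, a solution defines a regular black ring provided that
\be
K(U)\equiv f_4(o)-f_3(o)=\log\frac{d_{31}}{d_{32}}.\label{balance}
\ee
\end{lemma}

\begin{proof}
Call a function \emph{even} if it is smooth in $(\rho^2,z)$ near a rod and in $(r_1^2,r_2^2)$ near an endpoint. Statements about powers of $\rho$ apply at an endpoint to $r_1$ and $r_2$ separately.

\emph{Killing part.} Smoothness of the lifts means that $f$ is even and that $s_{ij}$ is $\rho^{|k_{ij}|}$ times an even function. Thus $W/W_0$, $X/X_0$, $\Phi$ and $n$ are even. By~\eqref{table}, $v_\phi$ is constant on each $\phi$-rod, while $v_\psi$ and $y$ vanish on the $\psi$-rod. The $\rho$ and $z$ components of $\Theta_{ij}$ are $\rho^{|k_{ij}-1|}$ and $\rho^{|k_{ij}|}$ times even functions. The right side of~\eqref{omega} is $\rho^{1-k_{1i}}\star\Theta_{1i}$ times an even function, and $k_{1i}\ge0$. So the $\omega_j$ are even. On the horizon $k_{1i}=0$, so there they take constant values $\Omega_j$.

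\emph{Conformal factor.} On a rod, write the one of $N,W,X$ that vanishes as $\rho^2e^g$. Then \eqref{Gamma} becomes
\[
\partial_\rho(2\nu-g)=\frac\rho2(\gamma'_{\rho\rho}-\gamma'_{zz}),\qquad\partial_z(2\nu-g)=\rho\,\gamma'_{\rho z},
\]
where $\gamma'$ is \eqref{target} with $\log\rho^2$ removed from the logarithms. The diagonal components of $\gamma'$ are even, and $\gamma'_{\rho z}$ is $\rho$ times an even function. Hence $\nu$ is even, and $2\nu-g$ is constant along the rod.

Near an endpoint, two of $N,W,X$ have the form $r_1^2e^{g_1}$ and $r_2^2e^{g_2}$. Compare with flat space, where the three functions are $r_1^2,r_2^2,1$ and $e^{-2\nu}=r_1^2+r_2^2$. In the coordinates $r_l$, the tensor $\gamma-\gamma_{\rm flat}$ is $O(r_1^{-1}+r_2^{-1})$ and has even trace. With $\partial$ the derivative in the complex coordinate $r_2+ir_1$, Eq.~\eqref{Gamma} gives
\[
2\,\partial\rho\;\partial(\Gamma-\Gamma_{\rm flat})=\rho\,(\gamma-\gamma_{\rm flat})(\partial,\partial).
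\]
So $\Gamma-\Gamma_{\rm flat}$ has bounded gradient. By~\eqref{Gamma2} it solves a Poisson equation with smooth source in the punctured $(r_1,r_2)$-plane, and the puncture is removable. Thus $\lambda=2\nu+\log(r_1^2+r_2^2)$ is even. On the rod $r_l=0$ the constant $2\nu-g$ equals $\lambda-g_l$.

\emph{Infinity.} Compare with the flat metric centred at $o$, and put $r^2=r_1^2+r_2^2\simeq2R$. The decay of $U$ shows that the gradients of $\Gamma-\Gamma_{\rm flat}$ and $\omega_2$ are $O(R^{-15/8})$, and those of $\omega_3,\omega_4$ are $O(R^{-19/8})$. We fix the integration constants so that these four functions vanish at infinity. In each rescaled chart, the formulas above then show that the fields differ from flat space by $O(R^{-7/8})=O(r^{-7/4})$, with all derivatives. In particular $2\nu-g=0$ on both semi-infinite rods.

\emph{Balance and smoothness.} At $o$ we have $X=r_1^2e^{g_1}$, $W=r_2^2e^{g_2}$ and $\lambda=g_1$. Also $X_0=r_1^2$ and $W_0/r_2^2\to d_{31}/d_{32}$. So on the inner rod
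\be
2\nu-g=g_1(o)-g_2(o)=K(U)-\log\frac{d_{31}}{d_{32}}.
\ee
Under~\eqref{balance} there is thus no conical singularity on any axis. Near an axis with angle $\varphi$, the metric is $e^{2\nu}(d\rho^2+\rho^2d\varphi^2)$ plus even multiples of products of $\rho^2d\varphi$, $dz$ and the other two Killing differentials. It is therefore smooth.

On the horizon, $e^{g/2-\nu}=2\pi T_H$ is a positive constant. The same argument applies there with the angles $\phi-\Omega_3t$, $\psi-\Omega_4t$ and the Kruskal coordinates $\rho\,e^{\pm2\pi T_Ht}$. At an endpoint it applies in both planes at once. In each case $A$ is smooth up to a closed form. The $\phi$ circle shrinks at both ends of the horizon, so its topology is $S^1\times S^2$. Finally $N>0$ in the exterior, so $t$ is a time function.
\end{proof}

\subsection{Balancing the ring}

The right side of~\eqref{balance} is positive. We show that $K$ lies below it when $J_\psi=0$ and above it when $J_\psi$ is large. From now on $\Omega=\RR^3$, so the left side of~\eqref{potentials} is $f$.

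\begin{lemma}\label{slow}
Every solution with $J_\psi=0$ has $K(U)\le0$.
\end{lemma}

\begin{proof}
The $44$ entry of $\dv(P^{-1}\nabla P)=V^{-1}\tau V$ vanishes. Written out, this says
\be
E_{14}+E_{24}+E_{34}=-\Delta h_4=\dv\sum_{i<4}e^{(h_i-h_4)/2}\,n_{i4}\,\Theta_{i4}.\label{noether}
\ee
For $J_\psi=0$ the last column of $n^\circ$ is trivial, so $e^{(h_i-h_4)/2}n_{i4}=e^{(f_i-f_4)/2}s_{i4}$. The vector field in~\eqref{noether} is then $O(R^{-11/4})$ at infinity. It is bounded near the rods, and grows at most like the inverse square root of the distance at the endpoints. All boundary fluxes vanish, so $E_{14}=E_{24}=E_{34}=0$. By~\eqref{potentials}, $f_4=0$ and $f_3\ge0$.
\end{proof}

\begin{lemma}\label{fast}
Suppose that $-\frac12<\kappa<1$, or that $\kappa>-1$ and we work in the electric sector. Let $(J_\phi,Q_e,Q_m)$ lie in a bounded set. Then there is a $J_{\max}$ such that every solution with $K(U)\le\log(d_{31}/d_{32})$ has $|J_\psi|<J_{\max}$.
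\end{lemma}

\begin{proof}
All constants below are independent of $J_\psi$.

\emph{Step 1: $\cS(o)$ is bounded.} By~\eqref{potentials},
\be
f_4\ge0,\qquad\cA\le f_3+f_4,\qquad\cB\le-f_1,\qquad\cS\le\cB+f_3+2f_4.\label{elementary}
\ee
Consider the upper left $3\times3$ blocks of $P$ and $P^\circ$. The latter does not involve $J_\psi$. By~\eqref{tension} the former has tension
\be
\Pi-\kappa Z\,e_{22},\qquad\Pi_{ij}=\Theta_{i4}\cdot\Theta_{j4}.\label{block}
\ee
The matrix $\Pi$ is positive semidefinite, with $\tr\Pi=-\Delta f_4$.

Let $\kappa\ge0$ first. The components~\eqref{taub} for this block are
\[
\tfrac12(E_{14}-E_{34}),\qquad\frac{bE_{24}-\tr\Pi}{2\sqrt b},\qquad\Pi_{12},\quad\Pi_{13},\quad\Pi_{23}.
\]
Since $\Pi_{ij}^2\le E_{i4}E_{j4}$, the sum of their squares is at most
\[
\tfrac14(1+b^{-1})(\tr\Pi)^2-\tfrac14(3-b)E_{24}^2.
\]
As $b\le3$, Eq.~\eqref{dist} and the maximum principle bound the distance between the blocks:
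\[
d_b\le\tfrac12\sqrt{1+b^{-1}}\,f_4+C.
\]
The function $\sigma+\delta/b$ has Lipschitz constant $2\sqrt{1+b^{-1}}$. Using $h_2=(1-\kappa)\zeta$, its values on the two blocks differ by $-2f_3-(1-b^{-1})f_4$. Similarly $|f_1-f_3|\le2d_b$. Therefore
\be
f_3\le\frac{f_4}b+C,\qquad\cB\le C(f_4+1).\label{pos}
\ee

Now let $-1<\kappa<0$. The matrix~\eqref{block} is bounded below by $-|\kappa|E_{12}\,e_{22}$. Applying \eqref{Fp} and~\eqref{Flower} to the blocks, with $I=\{3\}$ and $I=\{2,3\}$, gives
\[
f_3\le|\kappa|\cB+C,\qquad(1+|\kappa|)(\cB-\cA)+f_3\le|\kappa|\cB+C.
\]
With~\eqref{elementary}, the second inequality yields $\cB\le|\kappa|f_3+(1+|\kappa|)f_4+C$. Inserting this in the first, we find
\be
f_3\le\frac{|\kappa|}{1-|\kappa|}f_4+C,\qquad\cB\le C(f_4+1).\label{neg}
\ee

For $-\frac12<\kappa<1$, the coefficient of $f_4$ in the bound on $f_3$ is less than one. In the electric sector $f_3=0$. In either case the upper bound on $K=f_4(o)-f_3(o)$ bounds $f_4(o)$. Then \eqref{elementary}, with \eqref{pos} or~\eqref{neg}, bounds $\cS(o)$.

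\emph{Step 2: choice of a sphere.} Place the origin at $o$, and let $\mathsf m(\ell)$ be the integral of $E$ over the sphere of radius $\ell$. Then $\int\mathsf m\,d\ell/\ell=4\pi\cS(o)\le C$. Given $\epsilon>0$, the pigeonhole principle provides an $\ell_0\ge4d_{31}$, bounded in terms of $\epsilon$, with $\int_{\ell_0/2}^{4\ell_0}\mathsf m\,d\ell\le\epsilon\ell_0$. Restrict $\mathsf m$ to this interval. By the Hardy-Littlewood inequality, its maximal function is at most $C\epsilon$ at some $\ell_1\in[\ell_0,2\ell_0]$. In particular $\mathsf m(\ell_1)\le C\epsilon$.

Let $|x|=\ell_1$, and let $\rho$ be the distance from $x$ to the axis. Points $x'$ outside the shell $\ell_0/2\le|x'|\le4\ell_0$ satisfy $|x-x'|\ge|x'|/2$, so they contribute at most $2\cS(o)$ to $\cS(x)$. For points in the shell we use
\[
|x-x'|\ge\max\big(\big||x'|-\ell_1\big|,\ \rho|\sin\vartheta|\big),
\]
with $\vartheta$ the relative azimuth. The average over $\vartheta$ of the inverse of the right side decreases with $\big||x'|-\ell_1\big|$. Its integral in $|x'|$ across the shell is at most $C(1+\log(\ell_1/\rho))$. The bound on the maximal function therefore gives
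\be
|f(x)|\le C\cS(x)\le C+C\epsilon\log(\ell_1/\rho).
\ee

Fix $\epsilon$ so small that $e^{|f_i-f_j|/2}\le C\rho^{-1/4}$ on this sphere. The sphere corresponds to a semicircle joining the outer rod to the $\psi$-rod. On each half of the semicircle, $|\theta_{ij}|\le C\rho^{k_{ij}-1/4}\sqrt E$, with the exponents of the adjacent rod. The integral of $\rho E$ along the semicircle is $\mathsf m(\ell_1)/2\pi$. So the Cauchy-Schwarz inequality gives, on each half,
\be
\int_{\rho_0\le\rho\le2\rho_0}|\theta_{ij}|\le C\rho_0^{\,k_{ij}-1/4}.\label{dyadic}
\ee

\emph{Step 3: integration along the semicircle.} Let $n_*$ be the constant matrix~\eqref{seed} with $\eta_1=\eta_2=1$. Use $n^-=n$ on the half adjacent to the outer rod, and $n^+=nn_*^{-1}$ on the other half. Both satisfy
\[
dn^\pm_{ij}=\theta_{ij}+\sum_{i<l<j}\theta_{il}\,n^\pm_{lj},
\]
and their entries with $k_{ij}>0$ vanish on the adjacent rod. We claim that
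\be
|n^\pm_{ij}|\le C\rho^{\,k_{ij}-(j-i)/4},
\ee
and argue by induction on $j-i$. If $k_{ij}>0$ the exponent is positive, and we sum~\eqref{dyadic} over dyadic intervals starting from the rod. If $k_{ij}\le0$ we sum starting from the midpoint, and we need a bound there. By~\eqref{table} this case occurs only for $ij=23,24,34$, and then $k_{ij}=1$ on the other half. These entries of $n^+$ and $n^-$ differ by at most $|Q_m|$, so the first case supplies the bound.

Thus $n^+$ and $n^-$ are bounded at the midpoint. So is $n_*=(n^+)^{-1}n^-$, whose $14$ entry is $4J_\psi/\pi$.
\end{proof}

\subsection{Proof of the theorem}

We use the Leray-Schauder continuation theorem~\cite{LS} in the following form. Let $T_J$ be a continuous family of maps of a Banach space, jointly compact, with $J$ in a compact interval. Suppose that all fixed points lie in a fixed open ball, on which $1-T_J$ has non-zero degree. Then there is a connected set of pairs $(J,U)$ with $U=T_J(U)$ that projects onto the whole interval.

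\emph{Cases (i) and (ii).} Case (ii) is the range $-\frac12<\kappa<1$, and we work in $\BB$. Case (i) is the range $\kappa>-1$, and we work in the closed subspace $s_{13}=s_{23}=s_{34}=0$, which $T$ preserves by symmetry. In both cases (H) and the hypothesis of Lemma~\ref{fast} hold.

When all charges vanish, the only fixed point is $U=0$, and $T'(0)=0$ by~\eqref{growth}. The degree on a large ball is then $1$. By Lemma~\ref{compact} and homotopy invariance, it is $1$ for all values of the charges. Fix $(J_\phi,Q_e,Q_m)$. There is a connected set of solutions joining $J_\psi=0$ to $J_\psi=J_{\max}$. The function $K$ is continuous on this set. By Lemmas~\ref{slow} and~\ref{fast} it takes the value $\log(d_{31}/d_{32})$ at some solution with $J_\psi>0$. By Lemma~\ref{spacetime} that solution is a regular black ring.

\emph{Case (iii).} At $\kappa=0$ the degree gives a solution for all charges, and by~\eqref{dist} it is unique. It is also non-degenerate. Indeed, if $\xi=T'(U)\xi$, the tension of the map defined by $U+\epsilon\xi$ has Newtonian potential $O(\epsilon^2)$. Then \eqref{dist} gives $\epsilon|\xi|=O(\epsilon^2)$, so $\xi=0$. Since $T'(U)$ is compact, $1-T'(U)$ is invertible. The solution thus depends smoothly on the charges.

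For $Q_e=Q_m=0$, uniqueness makes the solution invariant under conjugation by $\diag(1,-1,1,1)$. Hence $\Theta_{12}=\Theta_{23}=\Theta_{24}=0$. The coupling enters $T$ only through $\kappa Z$, which is quadratic in these quantities. So these vacuum solutions are non-degenerate fixed points for every $a$.

They form a compact family as $(J_\phi,J_\psi)$ ranges over $[-J_0,J_0]\times[0,J_{\max}]$, where $J_{\max}$ is taken at $\kappa=0$. For the given $a$, the implicit function theorem extends this family continuously to all small $(Q_e,Q_m)$. The strict inequalities $K<\log(d_{31}/d_{32})$ at $J_\psi=0$ and $K>\log(d_{31}/d_{32})$ at $J_\psi=J_{\max}$ persist. The intermediate value theorem and Lemma~\ref{spacetime} give a regular black ring.

It remains to identify the parameters in~\eqref{seed} with the physical charges, which we do next.

\subsection{Physical charges}

The electric charge and the angular momenta are, with the usual orientations,
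\[
\frac1{2\pi^2}\int_{S^3_\infty}e^{-a\Phi}*F=2\int du,\qquad\frac1{16\pi}\int_{S^3_\infty}*\,d\xi_I=\frac\pi4\int(d\chi_I-v_I\,du).
\]
Here $\xi_I$ is the one-form dual to $\partial_I$ for $I=\phi,\psi$, and the line integrals run along a large semicircle from the outer rod to the $\psi$-rod. On it $v_I=O(R^{-3/8})$ and $\int|du|=O(R^{1/8})$, so the term $v_I\,du$ drops out. On these two rods $u$ and $\chi_I$ take their seed values. The integrals are therefore $Q_e$, $J_\phi$ and $J_\psi$. The dipole charge, defined as in~\cite{RRVV} by the difference between $A_\phi$ on the outer and inner rods, is $Q_m$. This completes the proof of the theorem.

Since $E=O(R^{-15/4})$ is integrable, the potentials $\cE_{ij}$ have Coulomb tails. From \eqref{fields} and~\eqref{potentials},
\[
N=\frac{\mu_1}{\mu_2}\exp\big[-\tfrac13(\cA+2\cB)-\cC\big].
\]
Hence $g_{tt}=-1+8M/(3\pi r^2)+o(r^{-2})$, with
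\be
M=\frac{3\pi}4d_{21}+\frac1{16}\int_{\RR^3}\big(2E_{12}+E_{23}+E_{24}+3E_{13}+3E_{14}\big).
\ee
The horizon area is $A_H=4\pi^2\int_{a_1}^{a_2}e^\nu\sqrt{WX}\,dz$, and the integrand is the constant $1/(2\pi T_H)$. So the relation $T_HA_H=2\pi d_{21}$, found in~\cite{RRVV} for the explicit KK ring, holds for all these solutions.

\section{Discussion and outlook}
\label{sec:discussion}

We have shown that balanced charged black rings do not depend on the integrability of the field equations. Two observations drive the argument. The deviation from the KK sigma model occupies one entry of the tension, and for $|\kappa|<1$ it can be absorbed by the Newtonian potentials it generates. The conical defect is itself a combination of these potentials at the centre of the ring, so it can be estimated without knowing the metric.

The result has limits. The solutions are not given in closed form, and we have not shown that the balancing value of $J_\psi$ is unique. Outside the ranges (i) and (ii) we reach only small charges. In particular, pure Einstein-Maxwell theory is covered for all $Q_e$ when $J_\phi=Q_m=0$, but only for small $Q_e$ and $Q_m$ otherwise. The values $a^2=2/3$, $11/3$ and $14/3$ are where our inequalities stop closing, and we do not know whether the solutions change character there.

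It would be interesting to remove these restrictions, and to follow the rings to extremality, where the horizon rod shrinks to a point. Configurations with several horizons are another natural target. They have one balance condition for each finite axis rod, so the intermediate value argument would have to be replaced by a degree argument in several angular momenta.

\end{document}
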